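\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\title[$\mathrm{PU}(r)$-Instantons on Inoue Surfaces]{Moduli Spaces of $\mathrm{PU}(r)$-Instantons \\ on Inoue Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\name}[1]{\textsc{#1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dbar}{\bar\partial}

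\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\begin{abstract}
We describe the moduli spaces $\cM_j$ of $\PU(r)$-instantons with primitive flux and instanton number $j/r$ on \name{Inoue} surfaces $S_M$, for all $r$ and $j$, under a congruence condition on the matrix $M$. These surfaces contain no curves, and all the holomorphic bundles in question are non-filtrable. We show that each bundle is flat outside at most $j$ \name{Levi}-flat hypersurfaces, which take the place of the jumping fibres of an elliptic fibration. The space $\cM_1$ is an explicit \name{Inoue} surface $S'$. In general $\cM_j$ is a connected complex manifold of dimension $2j$ which shares a dense open subset with the symmetric product $\Sym^jS'$. For $2\le j<r$ it is compact and not bimeromorphic to $\Sym^jS'$. This yields, in every even dimension at least four, compact complex manifolds without curves whose fundamental group is the product of $\Z$ and a finite group.
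\end{abstract}

\maketitle

\section{Introduction}

On a compact complex surface the \name{Kobayashi}-\name{Hitchin} correspondence turns the computation of instanton moduli spaces into the classification of stable holomorphic bundles \cite{Buchdahl,LT}. If the surface is not algebraic, this classification has to include non-filtrable bundles, which cannot be assembled from line bundles and points. On elliptic surfaces they are controlled by the graph method, which records the restrictions to the fibres \cite{BH,BM}. On tori and K3 surfaces one can change the complex structure to an algebraic one. For non-elliptic surfaces of class VII neither tool is available. \name{K.~Sch\"obel} \cite{Schoebel}, building on work of \name{A.~Teleman} \cite{Teleman05}, computed one-dimensional moduli spaces on the minimal class VII surfaces with $b_2=1$. These spaces contain at most one non-filtrable bundle, and he singled out the construction and parametrisation of non-filtrable bundles on non-elliptic surfaces as the main difficulty of the subject.

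A proof of the global spherical shell conjecture has recently been announced \cite{GSS}. Granting it, every class VII surface deforms to a blown-up \name{Hopf} surface, unless its minimal model is one of the surfaces with $b_2=0$ discovered by \name{M.~Inoue} \cite{Inoue}. The latter, not to be confused with the half and parabolic \name{Inoue} surfaces of \cite{Schoebel}, contain no curves and do not deform to elliptic surfaces. As far as we know, no positive-dimensional moduli space of non-filtrable bundles on them has been determined. In this article we develop a graph method for the \name{Inoue} surfaces $S=S_M$ and use it to describe such moduli spaces in every rank and every charge.

The surface $S$ is a bundle of real $3$-tori over a circle. The tori are \name{Levi}-flat, with dense leaves. We consider holomorphic $\PGL_r(\C)$-bundles whose flux, i.\,e.\ the restriction of the class $w_2$ to these tori, has order $r$. This is the analogue of the coprimality of rank and degree on a curve. We prove that such a bundle is isomorphic to one fixed flat bundle outside finitely many \emph{critical} tori. Counted with multiplicities, their number is $j$ when the instanton number is $j/r$.

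Under a congruence condition on $M$ this leads to the following description of the moduli space $\cM_j$ (theorem~\ref{theo:main}). The space $\cM_1$ is an \name{Inoue} surface $S'$, an unramified covering of $S$ of degree $r^2$. A bundle with $j$ distinct critical tori is the same thing as a set of $j$ points of $S'$ lying over distinct points of the circle. Such bundles form a dense open subset of $\cM_j$, so $\cM_j$ is connected. The whole of $\cM_j$ is glued from $j+1$ finite coverings of open subsets of a moduli space of instantons on a flat $4$-torus.

For $2\le j<r$ the manifold $\cM_j$ is compact. It shares a dense open subset and its fundamental group $H_1(S',\Z)$ with the \name{Douady} space of $j$ points on $S'$. Nevertheless the two are not bimeromorphic, and $\cM_j$ contains no curve at all. The familiar generalisations of \name{Inoue} surfaces \cite{OT,EP} are aspherical. We know of no earlier compact complex manifolds without curves whose fundamental group is infinite and virtually cyclic.

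Our method has three ingredients. First, stability does not depend on the metric here, and $S$ carries \name{Gauduchon} metrics in which it looks like a very long cylinder over a $3$-torus of bounded geometry. An instanton is nearly flat on most of this cylinder. Secondly, the slope of the leaves is a cubic irrationality, and a small divisor argument improves ``nearly flat'' to ``holomorphically isomorphic to the flat bundle''. Bundles can then be cut open and transplanted between $S$ and complex tori, where the results of \name{S.~Mukai} and \name{K.~Yoshioka} \cite{Mukai,Yoshioka} apply. Thirdly, the monodromy of $S$ rescales a holomorphic symplectic volume, and this forces multiple critical tori to be exceptional.

Several ideas come from earlier work. That the absence of subsheaves can make moduli spaces on non-\name{K\"ahler} surfaces compact is due to \name{M.~Toma} \cite{Toma}. The closest precedent for the isomorphism $\cM_1\cong S'$ is the result of \name{Aprodu}, \name{Moraru} and \name{Toma} \cite{AMT} on two-dimensional moduli spaces over \name{Kodaira} surfaces, which are elliptic. Fluxes and fractional instantons on tori go back to \name{'t~Hooft} \cite{tHooft}, see also \cite{GA}. Our rigidity statement is an analogue for bundles of \name{Arnold}'s theorem on neighbourhoods of elliptic curves \cite{Arnold}, which \name{Koike} and \name{Uehara} used to glue K3 surfaces along \name{Levi}-flat tori \cite{KU}. Determinant line bundles were applied to compact families of bundles on class VII surfaces in \cite{Teleman13}. We do not treat the surfaces $S^\pm$ of \cite{Inoue}, nor non-primitive flux. In particular $\SU(r)$-instantons are not covered.

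\medskip

The article is organised as follows. Section~\ref{sec:surfaces} introduces the surfaces and the flat bundle, whose rigidity is proved in section~\ref{sec:rigid}. We then establish the finiteness of the critical set (section~\ref{sec:critical}), construct charts of the moduli space (section~\ref{sec:local}), classify the bundles of minimal charge (section~\ref{sec:tori}) and show that multiple critical tori are exceptional (section~\ref{sec:multiple}). Subvarieties and fundamental groups are the subject of section~\ref{sec:global}. The last section collects the results.

\section{Inoue surfaces and the flat bundle}
\label{sec:surfaces}

Let $M\in\SL_3(\Z)$ have a real eigenvalue $\alpha>1$ and non-real eigenvalues $\beta,\bar\beta$. Then $\alpha|\beta|^2=1$ and the characteristic polynomial of $M$ is irreducible. On $\C^2$ we use coordinates $(w,z)$ with $w=x+iy$, and we call $y$ the \emph{level}. Choose a lattice $\Lambda$ in the real hyperplane $\R\times\C=\{y=0\}$ on which
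\[
	\gamma(w,z):=(\alpha w,\beta z)
\]
acts by the matrix $M$. Put $G:=\C^2/\Lambda$, and for an interval $I$ let $G_I$ be the \emph{slab} $\{y\in I\}$. The level sets of $G$ are $3$-tori. The \name{Inoue} surface of $M$ is
\[
	S:=G_{(0,\infty)}/\langle\gamma\rangle .
\]
It is compact, has $b_1=1$, $b_2=0$ and $\chi(\mathcal O_S)=0$, and contains no curves \cite{Inoue}.

Fix $r\ge2$. By a \emph{bundle} we mean a holomorphic principal $\PGL_r(\C)$-bundle $P$. It has a characteristic class $w_2(P)$ with coefficients in $\Z/r$, the obstruction to a topological lift to $\SL_r(\C)$. The restriction of $w_2(P)$ to a level torus is the \emph{flux} of $P$. By \name{Poincar\'e} duality we regard it as an element of $\Lambda/r\Lambda$. On a compact surface the \emph{charge} of $P$ is
\[
	j(P):=\tfrac12c_2(\ad P),
\]
which is $r$ times the instanton number. For the projectivisation of a vector bundle $E$ we have
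\begin{equation}
	\label{eq:charge}
	j=r\,c_2(E)-\tfrac{r-1}2\,c_1(E)^2 .
\end{equation}

\begin{notation}
We fix a $\gamma$-invariant element $m\in\Lambda/r\Lambda$ of order $r$. All bundles on $S$, on slabs and on the tori introduced below have flux $m$. We write $\Lambda'\subset\Lambda$ for the preimage of $\Z m$ and put
\[
	A:=\Lambda/\Lambda'\cong(\Z/r)^2,\qquad G':=\C^2/\Lambda',\qquad S':=G'_{(0,\infty)}/\langle\gamma\rangle .
\]
From section~\ref{sec:local} on we assume in addition that
\begin{equation}
	\label{eq:H}
	\gamma-1\ \text{is invertible on}\ A .
\end{equation}
\end{notation}

An element $m$ with \eqref{eq:H} exists whenever $r$ divides $\det(M-1)$ and $1$ is a simple eigenvalue of $M$ modulo every prime factor of $r$.

\begin{examples}
\label{ex:matrices}
\begin{enumerate}
\item For any $r\ge2$ the companion matrix of $p(t)=t^3-(r+2)t^2+2t-1$ satisfies these conditions. Indeed, the discriminant of $p$ is negative, $p(1)=-r$ and $p'(1)=1-2r$.
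\item Let $M$ be arbitrary. By \name{Chebotarev}'s theorem there are infinitely many primes $r$ modulo which its characteristic polynomial has an irreducible quadratic factor. For these, $1$ is a simple eigenvalue of $M^{r-1}$ modulo $r$. So every surface $S_M$ has cyclic coverings satisfying the conditions with $r$ arbitrarily large.
\end{enumerate}
\end{examples}

The characters of the torus $(\R\times\C)/\Lambda'$ are $e_\mu=\exp i(\xi x+\operatorname{Re}\bar\zeta z)$, where $\mu=(\xi,\zeta)$ runs through a lattice in $\R\times\C$. We have $\partial_{\bar z}e_\mu=\frac i2\zeta e_\mu$.

\begin{lemma}
\label{lem:diophantine}
There is a constant $c>0$ with $|\xi|\,|\zeta|^2\ge c$ for all $\mu\ne0$. In particular, holomorphic functions on a slab of $G'$ are constant, and the lines $w=\mathrm{const}$ are dense in the level tori.
\end{lemma}

\begin{proof}
The map $(\xi,\zeta)\mapsto(\alpha\xi,\bar\beta\zeta)$ preserves the lattice of characters and the quantity $|\xi||\zeta|^2$. If this quantity is small, a suitable positive or negative iterate makes both coordinates small, contradicting discreteness. The remaining statements hold because $\zeta\ne0$ for $\mu\ne0$.
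\end{proof}

Choose a basis $\lambda_1,\lambda_2,\lambda_3$ of $\Lambda$ with $\lambda_3\equiv m$. A flat $\PU(r)$-connection with flux $m$ is given by unitary matrices $U_1,U_2,U_3$, where the commutator of $U_1$ and $U_2$ is a prescribed primitive $r$-th root of unity and $U_3$ commutes with both. Up to scalars and conjugation, $U_1$ and $U_2$ are then the clock and shift matrices. They act irreducibly, so $U_3$ is scalar. Hence there is exactly one such connection on $G$, or on any slab. We denote the corresponding flat bundle by $P_0$. Its holonomy identifies $A$ with a subgroup of $\PGL_r(\C)$, which is its own centraliser by \name{Schur}'s lemma.

Parallel transport lifts the translations to an action of $G'$ on $P_0$, in which the subgroup $A\subset G'$ acts by the holonomy. By uniqueness $\gamma$ lifts to the flat bundle $P_0$ as well. We fix one such lift.

\begin{lemma}
\label{lem:aut}
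On every slab the group of holomorphic automorphisms of $P_0$ is $A$, and $\ad P_0$ has no non-zero holomorphic section.
\end{lemma}

\begin{proof}
On $G'$ these objects become equivariant holomorphic maps to the affine varieties $\PGL_r(\C)$ and $\mathfrak{sl}_r$. They are constant by lemma~\ref{lem:diophantine}, so they commute with $A$.
\end{proof}

We will compare $S$ with complex tori $T:=G/\Z\tau$, where $\tau\in\C^2$ has positive level, as large as needed. We always choose $\tau$ such that $\NS(T)=0$. This is possible. The \name{Poincar\'e} dual of an integral class has the form $\tau\wedge\lambda+\eta$ with $\lambda\in\Lambda$ and $\eta\in\bigwedge^2\Lambda$, and the class has type $(1,1)$ if and only if $dw\wedge dz$ vanishes on it. For $\lambda\ne0$ this confines $\tau$ to a complex line. For $\lambda=0$ it forces $\eta=0$, because the kernel of $dw\wedge dz$ on $\bigwedge^2\Lambda\otimes\mathbb Q$ is a proper $\gamma$-invariant subspace of an irreducible representation.

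\begin{notation}
The letter $X$ stands for $S$ or $T$, and $\varphi$ for $\gamma$ or the translation by $\tau$ respectively. Bundles on $X$ are viewed as $\varphi$-equivariant bundles on $G_{(0,\infty)}$ or $G$. The levels modulo $\varphi$ form a circle.
\end{notation}

\begin{lemma}
\label{lem:stable}
A bundle $P$ on $X$ is non-filtrable, i.\,e.\ it has no meromorphic reduction to a proper parabolic subgroup. For every \name{Gauduchon} metric it is induced by a unique anti-self-dual $\PU(r)$-connection. In particular $j(P)\ge0$, with equality only if this connection is flat.
\end{lemma}

\begin{proof}
Locally $P$ is the projectivisation of a vector bundle $E$. A reduction yields local subsheaves $F\subset E$ of some rank $0<a<r$. The line bundles $(\det F)^{r}\otimes(\det E)^{-a}$ glue to a line bundle on $X$ whose \name{Chern} class is congruent to $\pm a\,w_2(P)$ modulo $r$. This class is torsion, since $b_2(S)=0$ and $\NS(T)=0$, and so it vanishes on the level tori. Thus $am=0$, a contradiction. Therefore $P$ is stable, and the \name{Kobayashi}-\name{Hitchin} correspondence for principal bundles \cite{LT} gives the connection. Its energy is a fixed positive multiple of $j(P)$.
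\end{proof}

\section{Rigidity of the flat bundle}
\label{sec:rigid}

\begin{proposition}
\label{prop:rigid}
Let $0<s'<s$. There is an $\varepsilon>0$ with the following property. Let $a$ be a smooth $(0,1)$-form with values in $\ad P_0$ on $G_{[-s,s]}$, such that $\dbar+a$ is integrable and $\|a\|_{C^5}<\varepsilon$. Then over $G_{(-s',s')}$ the bundle defined by $\dbar+a$ is isomorphic to $P_0$. If $a$ depends holomorphically on parameters, so does the isomorphism.
\end{proposition}

\begin{proof}
Write $a=a_1\,d\bar w+a_2\,d\bar z$, where $a_1,a_2$ are $A$-equivariant functions on a slab of $G'$ with values in $\mathfrak{sl}_r$. We look for an equivariant $\SL_r(\C)$-valued function $g$ with $\dbar g+ag=0$. For matrix-valued functions $f=\sum f_\mu(y)e_\mu$ we use the submultiplicative norms
\[
	\|f\|_{t,k}:=\sum_\mu(1+|\mu|)^k\sup_{|y|\le t}|f_\mu(y)| .
\]
By hypothesis $\|a_1\|_{s,1}$ and $\|a_2\|_{s,1}$ are small. All operations below preserve equivariance.

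We first remove $a_1$. On the $\mu$-th coefficient $\partial_{\bar w}$ acts as $\frac i2(\partial_y+\xi)$. This operator has the right inverse
\[
	f_\mu\longmapsto-2i\int_{y_\mu}^ye^{-\xi(y-t)}f_\mu(t)\,dt ,
\]
where $y_\mu=-s$ if $\xi\ge0$ and $y_\mu=s$ otherwise. Its norm is at most $4s$ for every $\mu$. A \name{Neumann} series thus gives a $C^1$ solution $g_1$ of $\partial_{\bar w}g_1+a_1g_1=0$ with $\|g_1-1\|_{s,1}$ small. Since $\partial_{\bar w}\det g_1=0$, we may divide by an $r$-th root of the determinant and assume $\det g_1=1$. Then
\[
	b:=g_1^{-1}(\partial_{\bar z}g_1+a_2g_1)
\]
is trace-free and $\|b\|_{s,0}$ is small. Integrability gives $\partial_{\bar w}b=0$ in the sense of distributions. Hence $b=\sum b_\mu e^{-\xi y}e_\mu$ with constant matrices $b_\mu$, and
\[
	\|b\|_{t,0}=\sum_\mu|b_\mu|e^{t|\xi|} .
\]

It remains to solve $\partial_{\bar z}h+bh=0$ with $\partial_{\bar w}h=0$. The coefficient $b_0$ is trace-free and commutes with $A$, so it vanishes. We can therefore solve $\partial_{\bar z}u=-b$ term by term. By lemma~\ref{lem:diophantine} we have $|\zeta|^{-1}\le C|\xi|^{1/2}\le C\delta^{-1/2}e^{\delta|\xi|}$, whence
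\[
	\|u\|_{t-\delta,0}\le C\delta^{-1/2}\|b\|_{t,0} .
\]
The gauge transformation $e^u$ replaces $b$ by
\[
	b':=e^{-u}(\partial_{\bar z}e^u+be^u)
	=e^{-u}\Big(be^u-\int_0^1e^{\theta u}\,b\,e^{(1-\theta)u}\,d\theta\Big) .
\]
This is again trace-free and holomorphic in $w$. As long as $\|u\|_{t-\delta,0}\le1$, it satisfies
\[
	\|b'\|_{t-\delta,0}\le C\delta^{-1/2}\|b\|_{t,0}^2 .
\]
We iterate, taking $\delta=2^{-n}(s-s')$ at the $n$-th step, $n\ge1$. The successive norms obey $\varepsilon_{n+1}\le C2^{n/2}\varepsilon_n^2$, so they decay super-exponentially if the first one is small. The product of the transformations $e^u$ then converges in $\|\cdot\|_{s',0}$ to a solution $h$.

Now $g=g_1h$ is continuous and solves $\dbar g+ag=0$ weakly, so it is smooth. Every step depends holomorphically on $a$ and the convergence is uniform, which proves the last statement.
\end{proof}

\section{Critical levels}
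\label{sec:critical}

\begin{definition}
A level is \emph{regular} for a bundle $P$ if $P$ is isomorphic to $P_0$ on a slab around it, and \emph{critical} otherwise. Such an isomorphism is called a \emph{framing}. A \emph{framed bundle} is a bundle $Q$ on $G$ together with a lower framing over $y\ll0$ and an upper framing over $y\gg0$.
\end{definition}

By lemma~\ref{lem:aut}, a framing extends uniquely over any interval of regular levels, and two framings differ by an element of $A$. This allows three operations.
\begin{itemize}
\item \emph{Cutting}. Given framings at two regular levels of a bundle, we restrict it to the slab between them and extend by $P_0$. The result is a framed bundle.
\item \emph{Stacking}. If the critical levels of $Q$ lie below those of $Q'$, we identify the upper framing of $Q$ with the lower framing of $Q'$ and get a framed bundle $Q*Q'$.
\item \emph{Closing}. If the critical levels of $Q$ lie in $(y_0,\varphi y_0)$, we identify the two framings by the lift of $\varphi$ to $P_0$ and get a bundle on $X$.
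\end{itemize}
The group $G'$ and the map $\gamma$ act on framed bundles by push-forward. The subgroup $A\subset G'$ changes both framings simultaneously. After a translation, every framed bundle can be closed on $S$ and on a suitable $T$.

Closing $Q$ by a translation gives a topological bundle on the product of a level torus and a circle. We define $j(Q)$ to be its charge, and we write its class $w_2$ as
\[
	m+dt\cup e(Q),\qquad e(Q)\in\Hom(\Lambda,\Z/r) ,
\]
where $dt$ generates the first cohomology of the circle.

The number $j(Q)$ is the \name{Chern}-\name{Weil} integral of any connection which is the flat one at both ends. So it is independent of the framings, additive under stacking, invariant under $G'$ and $\gamma$, and preserved by closing on $X$. On a $4$-torus $w_2$ lifts to an integral class and the intersection form is even. Hence \eqref{eq:charge} shows that $j(Q)$ is an integer and, with the appropriate sign of $dt$, that
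\begin{equation}
	\label{eq:congruence}
	j(Q)\equiv e(Q)(m)\pmod r .
\end{equation}

The value $e(Q)(\lambda)\in\pi_1(\PU(r))$ compares the two framings along the cylinder over the loop $\lambda$. So $e$ is additive, $G'$-invariant and $\gamma$-equivariant. Changing the upper framing by $a\in A$ adds to $e(Q)$, up to a fixed sign, the commutator pairing of $a$ with the holonomy. Changing the lower framing subtracts it. This pairing identifies $A$ equivariantly with
\[
	m^\perp:=\{e\in\Hom(\Lambda,\Z/r)\colon e(m)=0\} .
\]

\begin{theorem}
\label{theo:critical}
A bundle $P$ on $X$ has only finitely many critical levels modulo $\varphi$. Each has a positive integer multiplicity, the charge of a piece cut out around it. The multiplicities add up to $j(P)$.
\end{theorem}

\begin{proof}
We first show that every short compact interval $J$ of levels contains a regular one. For $N\ge1$ consider the metrics
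\begin{align*}
	\omega_N&:=i\big(\alpha^{3N}y^{-2}\,dw\wedge d\bar w+y\,dz\wedge d\bar z\big)&&\text{on }S,\\
	\omega_N&:=i\big(\alpha^{3N}\,dw\wedge d\bar w+dz\wedge d\bar z\big)&&\text{on }T.
\end{align*}
They are \name{Gauduchon}, as $y$ is pluriharmonic. Lemma~\ref{lem:stable} provides instantons $\nabla_N$ inducing $P$, whose energy does not depend on $N$. Restrict $\nabla_N$ to $G_J$ and push it forward by $\gamma^N$. We get a connection on $G_{\alpha^NJ}$ with flux $m$ and bounded energy. It is anti-self-dual for
\[
	\alpha^{-N}\gamma^N_*\omega_N=i\big(u^{-2}\,dw\wedge d\bar w+u\,dz\wedge d\bar z\big) ,
\]
where $u=\alpha^{-N}y$ if $X=S$, and $u=1$ if $X=T$.

The length of $\alpha^NJ$ tends to infinity. So we can choose subintervals of length $4$ over which the energy tends to zero. Translate them to $(-2,2)$. After passing to a subsequence, the metrics converge smoothly to a flat one. By \name{Uhlenbeck}'s theorem \cite[section 4.4]{DK}, a further subsequence of the connections converges smoothly on $G_{[-1,1]}$, modulo bundle isomorphisms, to a flat connection. This limit is $P_0$. For large $N$, proposition~\ref{prop:rigid} thus gives a regular level of $\gamma^N_*P$ in $\alpha^NJ$. Since $\gamma$ lifts to $P_0$, there is a regular level of $P$ in $J$.

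Next let $Q$ be any framed bundle. Translate it, close it on $S$ and apply lemma~\ref{lem:stable}. We find $j(Q)\ge0$. If $j(Q)=0$, the resulting bundle is flat, so $Q$ has no critical level. Hence a framed bundle with a critical level has charge at least one.

By the first part, any finite number of critical levels of $P$ can be separated by regular ones. Cutting at these shows that their number is at most $j(P)$. The remaining assertions follow from the additivity of the charge.
\end{proof}

\section{The local structure of the moduli space}
\label{sec:local}

From now on we assume \eqref{eq:H}. Then $\gamma-1$ is invertible on $m^\perp$ and zero on the quotient $\Hom(\Lambda,\Z/r)/m^\perp$. So $\Hom(\Lambda,\Z/r)$ is the direct sum of $m^\perp$ and the subgroup of invariants. In particular there is a unique invariant $e_j$ with $e_j(m)\equiv j$.

\begin{definition}
A framed bundle $Q$ is \emph{normal} if $e(Q)$ is $\gamma$-invariant, i.\,e.\ if $e(Q)=e_{j(Q)}$. For $j\ge1$ we denote by
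\begin{itemize}
\item $\cN_j$ the set of isomorphism classes of normal framed bundles of charge $j$, and by $\cN_j(I)$ the subset of those with all critical levels in the interval $I$,
\item $\cM_j$ the moduli space of bundles of charge $j$ on $S$,
\item $\cM_j(T)$ the moduli space of bundles of charge $j$ on $T$ with $w_2=m+dt\cup e_j$.
\end{itemize}
\end{definition}

Normality is preserved by stacking, by $G'$ and by $\gamma$. For a given lower framing there is exactly one upper framing which makes a bundle normal.

\begin{proposition}
\label{prop:smooth}
The space $\cM_j$ is a complex manifold of dimension $2j$ with a universal bundle, and it is compact if $j<r$. For every $y_0>0$, closing is a bijection from $\cN_j\big((y_0,\alpha y_0)\big)$ onto the open subset of $\cM_j$ where $y_0$ is regular. The critical levels, counted with multiplicities, depend continuously on the bundle.
\end{proposition}

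\begin{proof}
Let $y_0$ be regular for $P$. A framing at $y_0$ induces one at $\alpha y_0$, and cutting gives a framed bundle $Q$. Changing the framing by $a\in A$ changes $e(Q)$ by $\pm(\gamma-1)a$. By \eqref{eq:H} exactly one framing makes $Q$ normal. This proves the bijection. It also shows that an automorphism of $P$ is the identity on a slab, and hence everywhere.

Holomorphic sections of $\ad P$ and of $\ad P\otimes K_S$ vanish on a regular slab by lemma~\ref{lem:aut}. So $H^0(\ad P)=H^2(\ad P)=0$, and $h^1(\ad P)=2j$ by \name{Riemann}-\name{Roch}. The \name{Kuranishi} families are therefore smooth, and they glue to a universal bundle because there are no automorphisms. By lemma~\ref{lem:stable} and \cite{LT}, the space $\cM_j$ is homeomorphic to the moduli space of instantons, so it is \name{Hausdorff}. Bubbling lowers the charge by a positive multiple of $r$, which is impossible if $j<r$. In that case $\cM_j$ is compact by \name{Uhlenbeck}'s theorem.

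Finally apply proposition~\ref{prop:rigid} to a \name{Kuranishi} family. It shows that a regular level stays regular for nearby bundles, with a holomorphically varying framing. The charge between two such levels is a continuous integer-valued function, hence locally constant. Together with theorem~\ref{theo:critical} this gives the continuity.
\end{proof}

The same argument shows that $\cM_j(T)$ is a complex orbifold of dimension $2j$. Here all framings at a regular level give normal bundles, because translations act trivially on $e$.

\begin{proposition}
\label{prop:charts}
The set $\cN_j$ is naturally a complex manifold of dimension $2j$, on which $G'$ and $\gamma$ act holomorphically. Moreover:
\begin{enumerate}
\item The bijections of proposition~\ref{prop:smooth} are biholomorphic.
\item For open intervals $I<I'$, stacking is an open holomorphic embedding $\cN_k(I)\times\cN_l(I')\to\cN_{k+l}$.
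\item Closing on $T$ identifies the orbifold $\cN_j\big((y_0,\tau y_0)\big)/A$ with the open subset of $\cM_j(T)$ where $y_0$ is regular. This identification is compatible with translations.
\end{enumerate}
\end{proposition}

\begin{proof}
For bounded open $I$, translate $\cN_j(I)$ into some $\cN_j\big((y_0,\alpha y_0)\big)$ and use the complex structure of $\cM_j$. By the last paragraph of the preceding proof, a map to this chart is holomorphic if and only if it is locally induced by a holomorphic family of bundles on $G$, with holomorphic framings outside a fixed slab. This condition does not depend on the chart. It is preserved by $G'$, by $\gamma$, by stacking and by closing, and proposition~\ref{prop:rigid} shows that it is preserved by cutting at regular levels. The inverse maps in (2) and (3) are given by cutting, where in (2) the middle framing is fixed by normality.
\end{proof}

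\section{Bundles of minimal charge}
\label{sec:tori}

We use the following results on abelian surfaces, see \cite{Mukai} and \cite[theorem 0.1 and section 4]{Yoshioka}. Let $B$ be an abelian surface with dual $\hat B$. Let $v$ be a primitive \name{Mukai} vector of positive rank with $c_1(v)\in\NS(B)$ and $\langle v,v\rangle=2j\ge2$, and let $H$ be a general polarisation. Then the moduli space $M_H(v)$ of stable sheaves is a holomorphic symplectic projective manifold, deformation equivalent to $\hat B\times\Hilb^jB$. The group $B\times\hat B$ acts on it by translation and tensor product. The composition of an orbit map with the \name{Albanese} map is, up to a translation, an isogeny, and it is an isomorphism if $j=1$.

By \name{Serre} duality, $\cM_j(T)$ carries the non-degenerate $2$-form
\begin{equation}
	\label{eq:sigma}
	\sigma(a,b):=\int\tr(a\wedge b)\wedge dw\wedge dz,\qquad a,b\in H^1(\ad P) .
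\end{equation}

\begin{proposition}
\label{prop:torus}
\begin{enumerate}
\item The volume of $\cM_j(T)$ with respect to $|\sigma^j|^2$ is finite.
\item The space $\cM_1(T)$ is non-empty, its points have no automorphisms, and $T$ acts on it simply transitively.
\item If $j<r$, the orbifold fundamental group of $\cM_j(T)$ is abelian, and the orbit maps embed $\pi_1(T)$ into it.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a flat \name{K\"ahler} metric on $T$ and an integral lift $c$ of $m+dt\cup e_j$ with $c^2>0$. Among the complex structures compatible with the metric and the orientation there is one whose \name{K\"ahler} class $\omega$ is a positive multiple of the self-dual part of $c$. It turns the torus into an abelian surface $B$ with $c\in\NS(B)$.

As $j\equiv c^2/2\pmod r$, there is a \name{Mukai} vector $v$ with rank $r$, first \name{Chern} class $c$ and square $2j$. It is primitive, since $c$ has order $r$ modulo $r$. A class in $\NS(B)$ orthogonal to $\omega$ is anti-self-dual, so it lies in $\NS(T)=0$. Thus $\omega$ lies on no wall. For a polarisation $H$ in the corresponding chamber, $M_H(v)$ consists of the $\omega$-slope-stable sheaves with vector $v$.

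The anti-self-duality equation depends only on the metric and the orientation. Applying the \name{Kobayashi}-\name{Hitchin} correspondence on $T$ and on $B$, we get an isomorphism of real orbifolds
\[
	\cM_j(T)\cong M_H(v)^{\mathrm{lf}}/\hat B ,
\]
compatible with translations, where ``lf'' denotes the locally free locus. The $L^2$-metric is hyper-\name{K\"ahler}. So, up to constants, $|\sigma^j|^2$ is its volume form, and so is the analogous form defined on $B$. The latter extends over the compact manifold of sheaves in $M_H(v)$ with fixed determinant, whose locally free locus is a finite covering of $\cM_j(T)$. This proves (1).

If $j<r$, every sheaf in $M_H(v)$ is locally free, for otherwise its double dual would violate the \name{Bogomolov} inequality. For $j=1$ an orbit map $B\times\hat B\to M_H(v)$ is injective, hence bijective, which gives (2). For any $j<r$ the orbifold fundamental group is the quotient of $\pi_1(M_H(v))\cong\Z^8$ by $\pi_1(\hat B)$, and $\pi_1(B)\times\pi_1(\hat B)$ injects into $\pi_1(M_H(v))$. This gives (3).
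\end{proof}

\begin{corollary}
\label{cor:minimal}
There is an isomorphism $\cN_1\cong G'$ which commutes with the actions of $G'$ and $\gamma$, and under which the critical level becomes the function $y$.
\end{corollary}

\begin{proof}
Cutting a point of $\cM_1(T)$ shows that $\cN_1\ne\varnothing$. Let $Q,Q'\in\cN_1$. After a translation they have the same critical level. The bundles obtained by closing them on $T$ differ by a translation preserving this level, which we can lift to an element $t\in G'$ of level zero. By proposition~\ref{prop:charts}(3), $tQ$ and $Q'$ differ by an element of $A$. So $G'$ acts transitively.

If $tQ=Q$, then $t$ has level zero and maps to $0\in T$, so $t\in A$. It then defines an automorphism of the bundle on $T$, equal to $t$ on a regular slab. Hence $t=0$, and $\cN_1$ is a principal homogeneous space of $G'$. The map $\gamma$ acts on it affinely, and it has a fixed point because $\gamma-1$ is surjective on $G'$. The critical level of this point is fixed by multiplication by $\alpha$, so it is zero. We take this point as the origin.
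\end{proof}

\section{Multiple critical levels}
\label{sec:multiple}

Let $\cM_j^\circ\subset\cM_j$ be the open set of bundles with $j$ distinct critical levels modulo $\gamma$. We also put
\[
	\Omega:=\{(p_1,\dots,p_j)\in(G')^j\colon 0<y(p_1)<\dots<y(p_j)<\alpha\,y(p_1)\} .
\]

\begin{proposition}
\label{prop:generic}
Stacking and closing induce a biholomorphism from the quotient of $\Omega$ by
\[
	(p_1,\dots,p_j)\longmapsto(p_2,\dots,p_j,\gamma p_1)
\]
onto $\cM_j^\circ$. This quotient is the space of sets of $j$ points in $S'$ whose levels are distinct modulo $\gamma$.
\end{proposition}

\begin{proof}
Cut $P\in\cM_j^\circ$ at a regular level. The resulting normal framed bundle is uniquely a stack $Q_1*\dots*Q_j$ with $Q_i\in\cN_1\cong G'$. Moving the cut past the lowest critical level replaces it by $Q_2*\dots*Q_j*\gamma Q_1$. Now apply proposition~\ref{prop:charts}.
\end{proof}

It is not evident that $\cM_j^\circ$ is dense, since a multiple critical level might persist under all small deformations. The following scaling argument rules this out.

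\begin{theorem}
\label{theo:dense}
The complement of $\cM_j^\circ$ in $\cM_j$ has measure zero. In particular $\cM_j$ is connected.
\end{theorem}

\begin{proof}
A tangent vector to $\cN_k$ at $Q$ comes from a family which is constant at both ends. So it is represented by a compactly supported $\dbar$-closed $(0,1)$-form with values in $\ad Q$. Formula \eqref{eq:sigma}, integrated over $G$, then defines a $2$-form $\sigma$ on $\cN_k$. It is well defined and non-degenerate, because it is the pull-back of the form on $\cM_k(T)$ under proposition~\ref{prop:charts}(3). The formula shows that $\sigma$ is invariant under $G'$ and that $\gamma^*\sigma=\alpha\beta\,\sigma$. Hence $\gamma$ multiplies the volume form $|\sigma^k|^2$ by
\[
	|\alpha\beta|^{2k}=\alpha^k .
\]

Let $Z_k(I)\subset\cN_k$ be the set of bundles with a single critical level, lying in $I$. For bounded $I$ its volume is finite by proposition~\ref{prop:torus}(1). So $I\mapsto\vol Z_k(I)$ is a locally finite, translation invariant measure on $\R$, and it equals $c_k|I|$ for a constant $c_k$. From $\gamma Z_k(I)=Z_k(\alpha I)$ we get
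\[
	\alpha^kc_k=\alpha\,c_k .
\]
Therefore $c_k=0$ for all $k\ge2$.

Countably many of the charts obtained by stacking and closing cover the complement of $\cM_j^\circ$ by products with a factor $Z_k(I)$, $k\ge2$. So this complement has measure zero. As $\Omega$ is connected, so is $\cM_j$.
\end{proof}

\section{Subvarieties and the fundamental group}
\label{sec:global}

\begin{proposition}
\label{prop:curves}
Every holomorphic map from a compact connected \name{Riemann} surface $C$ to $\cM_j$ is constant.
\end{proposition}

\begin{proof}
Let $\cP$ be the induced bundle on $S\times C$ and $\pi\colon S\times C\to S$ the projection. Suppose that the restrictions $\cP_p$ to $\{p\}\times C$ were unstable for all $p\in S$. Their \name{Harder}-\name{Narasimhan} flags would form a meromorphic parabolic reduction of $\cP$. Restricted to a general $S\times\{t\}$, it would contradict lemma~\ref{lem:stable}. So $\ad\cP_p$ is semistable for some $p$.

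By a theorem of \name{Faltings} \cite{Faltings} there is then a vector bundle $W\ne0$ on $C$ such that $\ad\cP_p\otimes W$ has no cohomology. The canonical section of $\big(\det R\pi_*(\ad\cP\otimes W)\big)^{-1}$ is non-zero at $p$. Since $S$ has no curves, it vanishes nowhere, and this line bundle is trivial.

Fix a \name{Gauduchon} form $\omega$ on $S$. Give $\cP$ the unitary structure which is \name{Hermite}-\name{Einstein} on every $S\times\{t\}$, and let $F$ be the curvature of its \name{Chern} connection. By the curvature formula for the \name{Quillen} metric \cite{BGS}, a non-zero multiple of $\pi_*\tr(F\wedge F)$ is a \name{Chern} form of the above line bundle. It is thus $\partial\dbar$-exact, and
\[
	\int_{S\times C}\tr(F\wedge F)\wedge\omega=0 .
\]
Decompose $F=F_S+F_{\mathrm{mix}}+F_C$ according to the two factors. As $F_S\wedge\omega=0$ and $F$ has type $(1,1)$, the integral is a non-zero multiple of $\|F_{\mathrm{mix}}\|_{L^2}^2$. So $F_{\mathrm{mix}}=0$, and parallel transport along $C$ identifies all the bundles $\cP|_{S\times\{t\}}$.
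\end{proof}

\begin{proposition}
\label{prop:divisors}
No complex hypersurface of $\cM_j$ meets $\cM_j^\circ$. In particular, meromorphic functions on $\cM_j$ are constant.
\end{proposition}

\begin{proof}
Such a hypersurface would lift to a non-empty hypersurface $D\subset\Omega$, invariant under the diagonal action of $\gamma$. Now $\Omega$ is the product of a $3j$-torus and a convex cone. The eigenvalues of $\gamma$ on $H^2(\Omega,\C)$ have modulus $\alpha^2$, $\alpha^{1/2}$ or $\alpha^{-1}$. So the real cohomology class of $D$ vanishes.

For a compactly supported function $f\ge0$ on the cone and $1\le k\le j$, the positive form
\[
	f(y)\prod_{l}i\,dw_l\wedge d\bar w_l\wedge\prod_{l\ne k}i\,dz_l\wedge d\bar z_l
\]
is closed and has compact support. Its integral over $D$ is therefore zero, which means that $\partial/\partial z_k$ is tangent to $D$. Thus $D$ is invariant under all translations in the variables $z_k$. By lemma~\ref{lem:diophantine} it contains a whole $3j$-torus of constant levels. This is impossible, because a holomorphic function vanishing on an open piece of such a torus vanishes identically.
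\end{proof}

For the fundamental group we need to know that the position of the critical levels does not affect the homotopy type.

\begin{lemma}
\label{lem:retract}
Let $U\subset\cN_{k_1}\times\dots\times\cN_{k_p}$ be the set of those $(Q_1,\dots,Q_p)$ for which the critical sets of $Q_1,\dots,Q_p,\varphi Q_1$ follow each other in strictly increasing order. Then $U$ is a homotopy equivalent subspace of the product. The same holds for $\cN_k(I)\subset\cN_k$, where $I$ is a non-empty open interval.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$. In each factor keep the lowest critical level fixed, and shrink every gap longer than $\varepsilon$ between consecutive critical levels linearly to length $\varepsilon$. This is done by cutting, translating in the $y$-direction and stacking again. It is continuous, since pieces at distance at most $\varepsilon$ are not moved relative to each other. Then translate the factors linearly until their lowest levels reach prescribed admissible positions. The first step preserves $U$. So does the second, as the conditions defining $U$ are linear inequalities in the levels. Hence $U$ and the product deformation retract onto the same subspace. The argument for $\cN_k(I)$ is identical.
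\end{proof}

Let $2\le k<r$. We consider bundles in $\cM_k$ or $\cM_k(T)$ together with two additional data. The first is a numbering $(y_i)_{i\in\Z}$ of the critical levels, non-decreasing and with multiplicities, so that $y_{i+k}=\varphi y_i$. The second is a $\varphi$-invariant system of framings on the regular intervals for which all pieces are normal. On $S$ this system is unique, and on $T$ it is unique up to $A$. We obtain a manifold $\widetilde\cM_k(X)$. It is a \name{Galois} covering of the moduli space, with group $\Z$ for $X=S$, and with group $\Z\times A$ in the orbifold sense for $X=T$.

The open sets $U_i:=\{y_i<y_{i+1}\}$, $i\in\Z/k$, cover $\widetilde\cM_k(X)$. By lemma~\ref{lem:retract}, each of their intersections is homotopy equivalent to a product of spaces $\cN_l$. These are connected by the proof of theorem~\ref{theo:dense}, so \name{van Kampen}'s theorem applies. Each $U_i$ is equivalent to $\cN_k$, and the intersection of all $U_i$ is equivalent to $(G')^k$. For $\lambda\in\Lambda'$ let $g_i(\lambda)$ be the loop in this intersection which translates the $i$-th piece by $\lambda$. Then
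\begin{equation}
	\label{eq:periodic}
	g_{i+k}(\lambda)=g_i(\lambda)\quad\text{on }T,\qquad
	g_{i+k}(\gamma\lambda)=g_i(\lambda)\quad\text{on }S .
\end{equation}

\begin{lemma}
\label{lem:pi1}
For $k<r$, the map $\iota\colon(\Lambda')^k\to\pi_1(\cN_k)$ defined by stacking $k$ bundles of charge one factors through the sum, and it induces an isomorphism $\Lambda'\cong\pi_1(\cN_k)$.
\end{lemma}

\begin{proof}
For $k=1$ this is corollary~\ref{cor:minimal}. Let $k\ge2$ and $\Pi:=\pi_1\big(\widetilde\cM_k(T)\big)$. By proposition~\ref{prop:torus}(3), $\Pi$ is abelian and renumbering acts trivially on it. So all $g_i$ define the same map $g\colon\Lambda'\to\Pi$. It is injective, because $k\,g(\lambda)$ is the loop which translates the whole bundle by $\lambda$.

For $k=2$ the group $\Pi$ is the push-out of $\iota$ and of $\iota$ composed with the interchange of the two factors. These two maps have the same kernel. Indeed, $(w,z)\mapsto(-w,-z)$ lifts to $P_0$ and preserves $j$ and $e$. It therefore acts on $\cN_2$, and it acts on $(\Lambda')^2$ by $(\lambda_1,\lambda_2)\mapsto(-\lambda_2,-\lambda_1)$. So $\Pi$ is an amalgamated product of two copies of $\pi_1(\cN_2)$ along the image of $\iota$. Both copies inject into $\Pi$, and as $\Pi$ is abelian, $\iota$ is surjective. The claim now follows from the properties of $g$.

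For $k\ge3$ we use induction. The case $k=2$, applied to adjacent pieces, shows that $\iota$ factors through the sum. The induced map $\Lambda'\to\pi_1(\cN_k)$ is injective because $g$ is. By induction, the fundamental groups of the sets $U_i\cap U_l$, $i\ne l$, are generated by the loops $g_n(\lambda)$. Hence $\Pi$ is the amalgamated product of $k$ copies of $\pi_1(\cN_k)$ along $\Lambda'$. It is abelian only if $\pi_1(\cN_k)=\Lambda'$.
\end{proof}

\begin{proposition}
\label{prop:pi1}
For $2\le j<r$ we have $\pi_1(\cM_j)\cong\Z\times\Lambda'/(\gamma-1)\Lambda'\cong H_1(S',\Z)$.
\end{proposition}

\begin{proof}
By lemma~\ref{lem:pi1} and \name{van Kampen}'s theorem, $\pi_1\big(\widetilde\cM_j(S)\big)$ is generated by copies $g_i(\Lambda')$ of $\Lambda'$. The relations are \eqref{eq:periodic} and, coming from $U_i$,
\[
	g_{i+1}=\dots=g_{i+j} .
\]
Since $j\ge2$, all $g_i$ coincide, and the group is $\Lambda'/(\gamma-1)\Lambda'$. The covering group $\Z$ shifts the index $i$, so it acts trivially.
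\end{proof}

\section{The moduli spaces}
\label{sec:results}

We now put the preceding sections together.

\begin{theorem}
\label{theo:main}
Let $S$ be an \name{Inoue} surface of type $S_M$, let $r\ge2$, and let $m$ be an invariant flux of order $r$ satisfying \eqref{eq:H}. For $j\ge1$ let $\cM_j$ be the moduli space of holomorphic $\PGL_r(\C)$-bundles on $S$ with flux $m$ and charge $j$. For every \name{Gauduchon} metric this is the moduli space of $\PU(r)$-instantons with flux $m$ and instanton number $j/r$.
\begin{enumerate}
\item The space $\cM_j$ is a non-empty connected complex manifold of dimension $2j$, compact if $j<r$. All its points are non-filtrable. It is covered by $j+1$ open sets, each of which is an orbifold covering of degree $r^2$ of an open subset of $\cM_j(T)$.
\item The space $\cM_1$ is isomorphic to the \name{Inoue} surface $S'$.
\item Every bundle in $\cM_j$ is isomorphic to the flat bundle $P_0$ on each slab avoiding its critical tori, of which there are at most $j$. Those with exactly $j$ form a dense open subset of full measure. It is biholomorphic to the space of sets of $j$ points of $S'$ lying on distinct level tori.
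\item The manifold $\cM_j$ has no compact complex curves and no non-constant meromorphic functions.
\item If $2\le j<r$, then $\pi_1(\cM_j)\cong H_1(S',\Z)$, and $\cM_j$ is not bimeromorphic to $\Sym^jS'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (3) combines theorem~\ref{theo:critical}, proposition~\ref{prop:generic} and theorem~\ref{theo:dense}, and (2) is its case $j=1$. For (1) we use in addition lemma~\ref{lem:stable} and propositions~\ref{prop:smooth} and~\ref{prop:charts}, noting that among any $j+1$ points of the circle of levels one is regular. Statement (4) is contained in propositions~\ref{prop:curves} and~\ref{prop:divisors}, and the fundamental group was computed in proposition~\ref{prop:pi1}.

Suppose finally that $\cM_j$ and $\Sym^jS'$ are bimeromorphic, and consider the two projections of the graph. They are modifications, so their fibres are \name{Moishezon} spaces by \name{Hironaka}'s \name{Chow} lemma. The fibres of each projection embed into the other space, and neither space contains a curve. So both projections are finite, and by normality they are isomorphisms. This is absurd, since $\Sym^jS'$ is singular for $j\ge2$.
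\end{proof}

With example~\ref{ex:matrices}(1), for any $r>j$, we obtain the following.

\begin{corollary}
In every even dimension $2j\ge4$ there is a compact complex manifold of algebraic dimension zero, without curves, whose fundamental group is the product of $\Z$ and a finite abelian group.
\end{corollary}

These manifolds have $b_1=1$, so they are not \name{K\"ahler}. Like all moduli spaces of stable bundles, they carry a natural \name{Hermit}ian metric with $\partial\dbar$-closed fundamental form \cite{LT}.

\begin{remark}
On a K3 surface, a general deformation of the \name{Hilbert} scheme of points loses all its curves. Theorem~\ref{theo:main} suggests that $\cM_j$, for $2\le j<r$, is related in a similar way to the \name{Douady} space of $S'$. We have not proved that the two are diffeomorphic. For non-primitive flux the flat bundles on a slab vary in continuous families, and proposition~\ref{prop:rigid} does not hold as stated.
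\end{remark}

\end{document}
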